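\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{\textbf{An elementary proof of the large population limit for non local
Lotka-Volterra cross-diffusion systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

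\begin{abstract}
We give a short proof of the theorem of Fontbona and M\'el\'eard on the convergence of a
population of diffusing and competing individuals to the unique measure solution of a non local
cross-diffusion system. The diffusion may degenerate, the drift may be unbounded, and no moment
of the initial condition is needed. Existence and convergence come from the Arzel\`a-Ascoli
theorem, applied path by path. Uniqueness comes from an inequality for a single Euler step, with
no stochastic flow, backward equation or superposition principle.

The original statement needs one correction. It asks only that the birth rates be bounded and
continuous, while its proof treats them as Lipschitz. We show that both uniqueness and
convergence can fail for birth rates that are H\"older continuous of any order less than one. We
prove the whole theorem for Lipschitz rates. For continuous rates, we prove that solutions exist
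and that the population approaches the set of solutions.
\end{abstract}

\section{Introduction}

Cross-diffusion systems describe species whose dispersal depends on the presence of the others.
\citet{FM} derived such a system from an individual-based model with $M$ species, in which
individuals diffuse in $\RR^d$, reproduce, and die from competition. Their main result
(Theorem 3.1 of the extended version, to which we refer throughout) concerns the limit where the
population size is of order $K\to\infty$ and each individual has weight $1/K$. It states that the
population converges to the unique measure solution of
\begin{equation}\label{pde}
\begin{split}
\partial_t u^i={}&\frac12\sum_{k,l=1}^d\partial^2_{x_kx_l}
\Big(a^i_{kl}\big(\cdot,(G^{ij}*u^j)_j\big)u^i\Big)
-\sum_{k=1}^d\partial_{x_k}\Big(b^i_k\big(\cdot,(H^{ij}*u^j)_j\big)u^i\Big)\\
&+\Big(r_i-\sum_{j=1}^M C^{ij}*u^j\Big)u^i,\qquad i=1,\dots,M.
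\end{split}
\end{equation}
Their proof follows the scheme of \citet{FoM}. It propagates third moments, proves tightness for
the vague topology by the criteria of Aldous-Rebolledo and Roelly, passes to the weak topology by
that of M\'el\'eard-Roelly, and identifies the limiting laws. Uniqueness is then obtained from
stochastic flows and their backward Kolmogorov equations.

In the present work both parts are replaced by elementary arguments. The population solves
\eqref{pde} up to martingales that vanish in probability. Along a subsequence, countably many of
them vanish almost surely, and what remains is a deterministic compactness lemma. No tightness
criterion for processes is involved.

Uniqueness is the harder part. When the coefficients are degenerate and only Lipschitz, the
backward equation need not have a classical solution, so it does not supply test functions. (With
no diffusion and drift $|x|$ on $\RR$, the flow is not differentiable at the origin.) We do not
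try to solve it. We compare two solutions by means of mollified pairs of functions satisfying
$f(x)-g(y)\le(|x-y|^2+\eta^2)^{1/2}$, and we check that one Euler step almost preserves this
constraint. For a suitable $\eta$, this shows that two solutions with the same initial value,
which stay within distance $\delta$ on $[0,\tau]$, in fact stay within distance
$C\sqrt\tau\,\delta$.

The ingredients of this argument have known sources. To exchange the Euler step with the
mollification, we use a one-step form of the method of shaking the coefficients of \citet{Kry}.
Pairs of Kantorovich potentials were used by \citet{NPS} to compare measure solutions of
Fokker-Planck equations with constant diffusion. The estimate on the cost is the usual one for
synchronous coupling \citep[see e.g.][]{FP}. The choice of the dual bounded-Lipschitz distance is
that of \citet{FM}, and a small-time contraction with a factor $\sqrt\tau$ appears in
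\citet{CKT}. To our knowledge, the combination used in Lemma \ref{stab} is new.

Later works on interacting branching diffusions pursue other aims. \citet{FMH} obtain a rate of
convergence for one species with spatially homogeneous demography, and take the well-posedness of
the limit from \citet{FM}. \citet{CKT} construct the limiting branching process for bounded
coefficients, and prove propagation of chaos through tightness and martingale problems.
\citet{CRT} estimate the weak error, and \citet{CTT} prove large deviations in a uniformly
elliptic setting. Uniqueness for a limiting process does not by itself give uniqueness among all
measure solutions of \eqref{pde}. The usual link between the two is a superposition principle
\citep{Fig,Tre}, which we do not need.

Finally, the hypotheses printed in \citet{FM} allow birth rates $r_i$ that are merely bounded and
continuous. In that generality the theorem is false, as we show in Section \ref{sec:counter}. We
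therefore assume Lipschitz rates for uniqueness, as the original proof tacitly does (Remark
\ref{compare}). Everything else is proved under the printed hypotheses.

\medskip
We use the following notation.
\begin{itemize}
\item $\cM$ is the space of finite nonnegative measures on $\RR^d$, with the weak topology.
\item $\|\varphi\|_{\mathcal{LB}}=\sup|\varphi|+\operatorname{Lip}\varphi$, and
$\|\mu\|=\sup\{\la\mu,\varphi\ra:\|\varphi\|_{\mathcal{LB}}\le1\}$ for a signed measure $\mu$.
This norm metrizes the weak topology of $\cM$, and equals the total mass on $\cM$. For vectors of
measures, $\|\mu\|=\sum_i\|\mu^i\|$. Matrices carry the Hilbert-Schmidt norm.
\item For $f\in\cC^2(\RR^d)$, we set
$N(f)=\sup_x\big(|f(x)|+(1+|x|)|\nabla f(x)|+|\nabla^2f(x)|\big)$. The subscript in $\cC^2_c$ and
$\cC_c^\infty$ indicates compact support.
\item $\chi_R(x)=\chi(x/R)$ for $R\ge1$, where $\chi$ is smooth and
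$\mathbf 1_{|x|\le1}\le\chi\le\mathbf 1_{|x|\le2}$. Note that $\sup_{R\ge1}N(\chi_R)<\infty$.
\item The horizon $T>0$ is fixed. Constants may change from line to line.
\end{itemize}

\section{The individual-based model}

\subsection{Assumptions}

For $1\le i,j\le M$, the following hypotheses are those of \citet{FM}.

\medskip\noindent$(\mathbf H)$:
\begin{itemize}
\item[i)] The maps $\sigma^i:\RR^d\times\RR_+^M\to\RR^{d\times d}$ and
$b^i:\RR^d\times\RR_+^M\to\RR^d$ are Lipschitz, and $|\sigma^i(x,v)|\le C_\sigma(1+|v|)$. We put
$a^i=\sigma^i(\sigma^i)^*$.
\item[ii)] The kernels $G^{ij},H^{ij},C^{ij}:\RR^d\to\RR_+$ are bounded and Lipschitz.
\item[iii)] The rates $r_i:\RR^d\to[0,\bar r]$ are continuous.
\end{itemize}

For $\nu\in\cM^M$, write
\[
\sigma^i_\nu(x)=\sigma^i\big(x,(G^{ij}*\nu^j(x))_j\big),\qquad
b^i_\nu(x)=b^i\big(x,(H^{ij}*\nu^j(x))_j\big),\qquad
q^i_\nu=\sum_jC^{ij}*\nu^j,
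\]
\[
A^i_\nu f=\tfrac12\operatorname{Tr}\big(\sigma^i_\nu(\sigma^i_\nu)^*\nabla^2f\big)
+b^i_\nu\cdot\nabla f+(r_i-q^i_\nu)f .
\]
Any bounded Lipschitz kernel $G$ satisfies
$|G*\mu(x)-G*\tilde\mu(y)|\le\|G\|_{\mathcal{LB}}(\|\mu\|\,|x-y|+\|\mu-\tilde\mu\|)$ for
$\mu,\tilde\mu\in\cM$. Hence, if $\|\nu\|,\|\tilde\nu\|\le m$,
\begin{gather}
|\sigma^i_\nu(x)|+\frac{|b^i_\nu(x)|}{1+|x|}+r_i(x)+q^i_\nu(x)\le C_m,\label{growth}\\
\big|(\sigma^i_\nu,b^i_\nu,q^i_\nu)(x)
-(\sigma^i_{\tilde\nu},b^i_{\tilde\nu},q^i_{\tilde\nu})(y)\big|
\le C_m\big(|x-y|+\|\nu-\tilde\nu\|\big),\label{lip}
\end{gather}
where $C_m$ denotes a constant depending only on $m$, $T$ and the data of the model. In
particular,
\begin{equation}\label{opbound}
\|A^i_\nu f\|_\infty\le C_mN(f),\qquad
\|A^i_\nu f-A^i_{\tilde\nu}f\|_\infty\le C_mN(f)\,\|\nu-\tilde\nu\|.
\end{equation}

\subsection{The stochastic population dynamics}

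Fix $K\in\NN^*$. The state of the population is $\nu^K_t=(\nu^{i,K}_t)_{1\le i\le M}$, where
$\nu^{i,K}_t=\frac1K\sum_n\delta_{X^{n,i}_t}$ and the sum runs over the living individuals of
type $i$. Each of them moves according to
\[
dX^{n,i}_t=\sigma^i_{\nu^K_t}(X^{n,i}_t)\,dB^{n,i}_t+b^i_{\nu^K_t}(X^{n,i}_t)\,dt,
\]
with independent Brownian motions. When located at $x$, it gives birth at rate $r_i(x)$ to an
individual with the same type and position, and it dies at rate $q^i_{\nu^K_t}(x)$.

Between two such events, the positions solve a finite system of stochastic differential equations
with Lipschitz coefficients. The number of individuals that have ever lived is dominated by a
Yule process of rate $\bar r$, and each dies at most once. So there are finitely many events in
$[0,T]$, and $\nu^K$ is a well defined random element of $\DD([0,T],\cM^M)$.

For any path $\mu\in\DD([0,T],\cM^M)$ and any $f$ with $N(f)<\infty$, we measure the failure of
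$\mu$ to solve \eqref{pde} by
\[
\cR^{i,f}_t(\mu)=\la\mu^i_t-\mu^i_0,f\ra-\int_0^t\la\mu^i_s,A^i_{\mu_s}f\ra\,ds,
\qquad
\eps^f_t(\mu)=\sum_{i=1}^M\sup_{s\le t}|\cR^{i,f}_s(\mu)|.
\]
By It\^o's formula between events, $\cR^{i,f}(\nu^K)$ is the sum of two terms. One is the
stochastic integral
$\frac1K\int\sum_n\nabla f(X^{n,i}_s)\cdot\sigma^i_{\nu^K_s}(X^{n,i}_s)\,dB^{n,i}_s$. The other is
the compensated sum of the jumps $\pm f(x)/K$ caused by births and deaths at positions $x$. Thus
$\cR^{i,f}(\nu^K)$ is a local martingale with bounded jumps, and its predictable quadratic
variation is
\begin{equation}\label{bracket}
\frac1K\int_0^t\Big\la\nu^{i,K}_s,\;
\big|(\sigma^i_{\nu^K_s})^*\nabla f\big|^2+\big(r_i+q^i_{\nu^K_s}\big)f^2\Big\ra\,ds .
\end{equation}

\section{Large population approximation}

\subsection{Existence, uniqueness and convergence}

A \emph{weak solution} of \eqref{pde} is a path $\xi\in\cC([0,T],\cM^M)$ such that
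\begin{equation}\label{weak}
\la\xi^i_t,f_t\ra=\la\xi^i_0,f_0\ra
+\int_0^t\la\xi^i_s,\partial_sf_s+A^i_{\xi_s}f_s\ra\,ds
\end{equation}
for all $i$, all $t\le T$ and all $f\in\cC^{1,2}_b([0,T]\times\RR^d)$ for which
$(1+|x|)|\nabla f_t(x)|$ is bounded.

\begin{theo}\label{main}
Assume $(\mathbf H)$, and let $\nu^K_0$ converge in law to a deterministic $\xi_0\in\cM^M$. Let
$\cS$ be the set of weak solutions with initial value $\xi_0$.
\begin{itemize}
\item[a)] The set $\cS$ is nonempty and compact in $\cC([0,T],\cM^M)$, and
\[
\inf_{\xi\in\cS}\ \sup_{t\le T}\|\nu^K_t-\xi_t\|\longrightarrow0
\quad\text{in probability as }K\to\infty.
\]
\item[b)] If the $r_i$ are Lipschitz, then $\cS$ has exactly one element $\xi$. Consequently
$\nu^K\to\xi$ uniformly on $[0,T]$ in probability, and hence in law in $\DD([0,T],\cM^M)$.
\end{itemize}
\end{theo}

\begin{rem}\label{compare}
Part b) is Theorem 3.1 of \citet{FM}, with two differences. First, their assumption that
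$\sup_K\EE\|\nu^K_0\|^p<\infty$ for some $p\ge3$ is removed. Second, the Lipschitz condition on
$r_i$ is made explicit. Their uniqueness proof needs it to bound
$\la\xi^1_s-\tilde\xi^1_s,r_1\tilde P^1_{s,t}\varphi\ra$ by $C\|\xi^1_s-\tilde\xi^1_s\|$, where
$\tilde P^1$ is a diffusion semigroup; the factor $r_1$ is left out of the estimates displayed
there. By Proposition \ref{counter}, the condition cannot be dropped. (The factor $\frac12$ in
$A^i_\nu$ agrees with their equation (1), though it is missing from their definition of the
generator.)
\end{rem}

The proof has four steps:
\begin{itemize}
\item[i)] deterministic bounds on the mass and tails of a path in terms of its errors $\eps^f$;
\item[ii)] convergence to zero of the errors of $\nu^K$;
\item[iii)] compactness of paths with vanishing errors, and identification of their limits;
\item[iv)] uniqueness.
\end{itemize}
The first three give part a) and occupy the rest of this section. The last is done in Section
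\ref{sec:uniq}.

\subsection{Control of the mass and of the tails}

For $R\ge1$, let $\psi_R(x)=|x|^2/(R^2+|x|^2)$. Then $N(\psi_R)<\infty$, and
$\psi_R(x)\ge\frac12$ when $|x|\ge R$.

\begin{lem}\label{mass}
Let $\mu\in\DD([0,T],\cM^M)$ and $t\le T$.
\begin{itemize}
\item[a)] We have $\|\mu_t\|\le e^{\bar rT}\big(\|\mu_0\|+\eps^1_t(\mu)\big)$.
\item[b)] If $\sup_s\|\mu_s\|\le m$, then
$\la\mu^i_t,\psi_R\ra\le C_m\big(\la\mu^i_0,\psi_R\ra+R^{-1}+\eps^{\psi_R}_T(\mu)\big)$.
\end{itemize}
\end{lem}

\begin{proof}
We have $A^i_\nu1\le\bar r$. Moreover $|x||\nabla\psi_R|\le2\psi_R$ and
$|\nabla\psi_R|+|\nabla^2\psi_R|\le C/R$, so \eqref{growth} gives
$A^i_\nu\psi_R\le C_m(\psi_R+R^{-1})$ when $\|\nu\|\le m$. Insert these two bounds in the
definition of $\cR^{i,f}$ and apply Gronwall's lemma.
\end{proof}

\subsection{Vanishing of the martingales}

\begin{lem}\label{noise}
Under the assumptions of Theorem \ref{main} a), $\eps^f_T(\nu^K)\to0$ in probability whenever
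$N(f)<\infty$.
\end{lem}

\begin{proof}
Let $m=e^{\bar rT}(\|\xi_0\|+1)$ and $S_K=T\wedge\inf\{t:\|\nu^K_t\|>m\}$. At time $S_K$, the
bracket \eqref{bracket} is at most $C_mN(f)^2/K$. By Doob's inequality,
$\eps^f_{S_K}(\nu^K)\to0$ in $L^2$. Use this with $f=1$ in Lemma \ref{mass} a). Since
$\|\nu_0^K\|\to\|\xi_0\|$ in probability, we get $\PP(\|\nu^K_{S_K}\|<m)\to1$. On this event
$S_K=T$, by right continuity.
\end{proof}

\subsection{Compactness and identification of the limits}

Fix a countable family $\cD$ consisting of the constant $1$, the functions $\psi_R$ with
$R\in\NN^*$, and a subset of $\cC^2_c(\RR^d)$ that is dense in it for the norm $N$. A finite
measure is determined by its integrals against $\cD$.

\begin{lem}\label{compact}
Assume $(\mathbf H)$. Let $\mu^n\in\DD([0,T],\cM^M)$ be deterministic paths such that
$\mu^n_0\to\xi_0$ and $\eps^f_T(\mu^n)\to0$ for each $f\in\cD$. Then a subsequence converges
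uniformly on $[0,T]$ to an element of $\cS$.
\end{lem}

\begin{proof}
\emph{Compactness.} By Lemma \ref{mass}, all masses are bounded by some $m$, and
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\ \sup_{t\le T}\la\mu^{i,n}_t,\psi_R\ra=0 .
\]
By Prokhorov's theorem, $(\mu^n_{t_n})_n$ is therefore relatively compact for any choice of times
$t_n$.

For $f\in\cD$, the functions $t\mapsto\la\mu^{i,n}_t,f\ra-\cR^{i,f}_t(\mu^n)$ are bounded and
Lipschitz, uniformly in $n$, by \eqref{opbound}. By the Arzel\`a-Ascoli theorem and a diagonal
extraction, we may assume that $\la\mu^{i,n}_t,f\ra$ converges uniformly in $t$ to a continuous
function $\ell^{i,f}(t)$, for all $i$ and $f\in\cD$. If $t_n\to t$, every limit point of
$\mu^n_{t_n}$ has the integrals $\ell^{i,f}(t)$. So there is only one limit point, and it depends
only on $t$. Call it $\xi_t$. We have shown that
\begin{equation}\label{contconv}
\mu^n_{t_n}\to\xi_t\quad\text{whenever }t_n\to t,
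\end{equation}
and the same holds along subsequences. Given $t_k\to t$, choose $n_k\uparrow\infty$ with
$\|\mu^{n_k}_{t_k}-\xi_{t_k}\|\to0$. Then \eqref{contconv} gives $\xi_{t_k}\to\xi_t$, so $\xi$ is
continuous. Since $[0,T]$ is compact, \eqref{contconv} now implies that $\mu^n\to\xi$ uniformly.

\emph{Identification.} Let $f\in\cD$. The function $A^i_{\xi_s}f$ is bounded and continuous, so
\eqref{opbound} shows that $\la\mu^{i,n}_s,A^i_{\mu^n_s}f\ra\to\la\xi^i_s,A^i_{\xi_s}f\ra$
boundedly. Hence $\cR^{i,f}(\xi)=0$. This identity extends to $\cC^2_c$ by density and
\eqref{opbound}. It then extends to every $f$ with $N(f)<\infty$, by dominated convergence applied
to $\chi_Rf$. Finally, for $f$ as in \eqref{weak} and $s<s'$, we get
\[
\la\xi^i_{s'},f_{s'}\ra-\la\xi^i_s,f_s\ra
=\int_s^{s'}\big(\la\xi^i_{s'},\partial_uf_u\ra+\la\xi^i_u,A^i_{\xi_u}f_s\ra\big)\,du .
\]
Sum over a partition of $[0,t]$ and let its mesh go to zero. Dominated convergence gives
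\eqref{weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} a)]
Place all the $\nu^K$ on one probability space. By Lemma \ref{noise}, every subsequence has a
further subsequence along which, almost surely, $\nu^K_0\to\xi_0$ and $\eps^f_T(\nu^K)\to0$ for
all $f\in\cD$. Fix such an outcome. Lemma \ref{compact} applies to the resulting sequence of
paths and to each of its subsequences. So $\cS$ is nonempty, and the uniform distance from these
paths to $\cS$ tends to zero. This proves the convergence in probability. Lemma \ref{compact},
applied to sequences in $\cS$, also shows that $\cS$ is compact.
\end{proof}

\section{Uniqueness}\label{sec:uniq}

Part b) of Theorem \ref{main} follows from part a) and the next result.

\begin{prop}\label{uniq}
Assume $(\mathbf H)$ and that the $r_i$ are Lipschitz. Then two weak solutions $\xi$ and
$\tilde\xi$ with the same initial value coincide on $[0,T]$.
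\end{prop}

We deduce it from an estimate for linear equations. To a continuous triple of coefficients
$\theta_t(x)=(\sigma_t(x),b_t(x),c_t(x))$ on $[0,\tau]\times\RR^d$, associate the operator
\[
A_tF=\tfrac12\operatorname{Tr}(\sigma_t\sigma_t^*\nabla^2F)+b_t\cdot\nabla F+c_tF .
\]
We say that $\mu\in\cC([0,\tau],\cM)$ is \emph{driven by} $\theta$ if
$\la\mu_t-\mu_0,F\ra=\int_0^t\la\mu_s,A_sF\ra\,ds$ for all $t\le\tau$ and
$F\in\cC^\infty_c(\RR^d)$.

\begin{lem}\label{stab}
Let $\Lambda\ge1$, $\tau\in(0,1]$ and $\delta>0$. Let $\theta$ and $\tilde\theta$ be continuous
triples that both obey the bound $|\sigma_t(x)|+|b_t(x)|/(1+|x|)+|c_t(x)|\le\Lambda$, and suppose
that
\begin{equation}\label{close}
|\theta_t(x)-\tilde\theta_t(y)|\le\Lambda(|x-y|+\delta)\qquad\text{for all }t,x,y.
\end{equation}
Let $\mu$ and $\tilde\mu$ be driven by $\theta$ and $\tilde\theta$, with masses at most $\Lambda$
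and $\mu_0=\tilde\mu_0$. Then
\[
\sup_{t\le\tau}\|\mu_t-\tilde\mu_t\|\le C_\Lambda\sqrt\tau\,\delta,
\]
where $C_\Lambda$ depends only on $\Lambda$.
\end{lem}

\begin{proof}
Set $\eta=\sqrt\tau\,\delta$ and $\omega(z)=(|z|^2+\eta^2)^{1/2}$. Let $\rho$ be a smooth
probability density supported in $\{|z|\le\eta\}$. Let $\cK$ be the set of pairs of continuous
functions $f,g:\RR^d\to[-1,1]$ such that
\[
f(z)-g(z')\le\omega(z-z')\qquad\text{for all }z,z'.
\]
Fix $R\ge1$ and define
\[
D(t)=\sup_{(f,g)\in\cK}\Big\{\big\la\mu_t,\chi_R\,(\rho*f)\big\ra
-\big\la\tilde\mu_t,\chi_R\,(\rho*g)\big\ra\Big\},\qquad
e_R=\sup_{t\le\tau}\,(\mu_t+\tilde\mu_t)(\{|x|\ge R\}).
\]
A continuous path in $\cM$ has compact, hence tight, range. Thus $e_R\to0$ as $R\to\infty$.

Every pair in $\cK$ satisfies $f-g\le\omega(0)=\eta$. If $\|\varphi\|_{\mathcal{LB}}\le1$, then
$(\varphi,\varphi)\in\cK$ and $|\varphi-\chi_R(\rho*\varphi)|\le\eta+\mathbf 1_{|x|\ge R}$. These
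two facts give
\begin{equation}\label{ends}
D(0)\le\Lambda\eta,\qquad\|\mu_t-\tilde\mu_t\|\le D(t)+2\Lambda\eta+e_R .
\end{equation}

We now bound the growth of $D$ between times $t$ and $t+h\le\tau$, where $0<h\le1/\Lambda$. Let
$Z$ be a standard Gaussian vector in $\RR^d$, and consider the Euler step
\[
\Delta(x)=h\,b_t(x)+\sqrt h\,\sigma_t(x)Z,\qquad
QF(x)=(1+hc_t(x))\,\EE F(x+\Delta(x)).
\]
Define $\tilde\Delta$ and $\tilde Q$ in the same way from $\tilde\theta$, with the same $Z$.

\medskip\noindent
\emph{Step 1: the Euler step is consistent.} Let $F=\rho*f$ with $|f|\le1$. We claim that
\begin{equation}\label{consist}
\big|\la\mu_{t+h},\chi_RF\ra-\la\mu_t,\chi_R\,QF\ra\big|\le h\big(C'e_R+o(1)\big),
\end{equation}
and likewise for $\tilde\mu$ and $\tilde Q$. Here $C'$ depends only on $\Lambda$, $\rho$ and
$\chi$, and $o(1)\to0$ as $h\to0$ with $R$ fixed, uniformly in $t$ and $f$.

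Indeed, the derivatives of $F$ up to order three are bounded uniformly in $f$. The function
\[
A_s(\chi_RF)-\chi_RA_sF=F\,(A_s-c_s)\chi_R+(\sigma_s^*\nabla\chi_R)\cdot(\sigma_s^*\nabla F)
\]
is therefore bounded in absolute value by $C'\mathbf 1_{|x|\ge R}$. The equation for $\mu$ gives
\[
\Big|\la\mu_{t+h}-\mu_t,\chi_RF\ra-\int_t^{t+h}\la\mu_s,\chi_RA_sF\ra\,ds\Big|\le hC'e_R .
\]
As $f$ varies, the functions $(s,x)\mapsto\chi_R(x)A_sF(x)$ are uniformly bounded, equicontinuous
and supported in one compact set. So they are relatively compact for the uniform norm, and the
functions $s\mapsto\la\mu_s,\chi_RA_sF\ra$ are equicontinuous. The integral above thus equals
$h\la\mu_t,\chi_RA_tF\ra+o(h)$. Lastly, Taylor's formula gives $QF=F+hA_tF+O(h^{3/2})$ on
$\{|x|\le2R\}$, uniformly in $t$ and $f$. This proves \eqref{consist}.

\medskip\noindent
\emph{Step 2: the Euler step almost preserves $\cK$.} Let $(f,g)\in\cK$. A change of variables
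gives
\[
Q(\rho*f)(x)=\int\rho(x-z)\,(1+hc_t(x))\,\EE f(z+\Delta(x))\,dz,
\]
where only the points $z$ with $|x-z|\le\eta$ contribute. Consequently
\begin{equation}\label{shake}
Q(\rho*f)\le\rho*\hat f\qquad\text{and}\qquad\tilde Q(\rho*g)\ge\rho*\hat g,
\end{equation}
where $\hat f$ and $\hat g$ are the continuous functions
\[
\hat f(z)=\max_{|x-z|\le\eta}(1+hc_t(x))\,\EE f(z+\Delta(x)),\qquad
\hat g(z')=\min_{|y-z'|\le\eta}(1+h\tilde c_t(y))\,\EE g(z'+\tilde\Delta(y)).
\]
We claim that, for some $\kappa\ge\Lambda$ depending only on $\Lambda$,
\begin{equation}\label{preserve}
(1+\kappa h/\tau)^{-1}(\hat f,\hat g)\in\cK .
\end{equation}
Clearly $|\hat f|,|\hat g|\le1+\Lambda h$. Take $|x-z|\le\eta$ and $|y-z'|\le\eta$, and put
$w=\omega(z-z')$. We have $|z-z'|\le w$, $\eta\le w$ and $\delta\le w/\sqrt\tau$, so
\eqref{close} yields
\[
|\theta_t(x)-\tilde\theta_t(y)|\le\Lambda(|z-z'|+2\eta+\delta)\le4\Lambda w/\sqrt\tau .
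\]
Since $Z$ is centered and $h,\tau\le1\le\Lambda$, it follows that
\begin{align*}
\EE\big[\omega\big(z-z'+\Delta(x)-\tilde\Delta(y)\big)^2\big]
&=\eta^2+\big|z-z'+h(b_t(x)-\tilde b_t(y))\big|^2+h\,|\sigma_t(x)-\tilde\sigma_t(y)|^2\\
&\le w^2\,(1+40\Lambda^2h/\tau).
\end{align*}
Now use $1+hc_t(x)\ge0$, the constraint on $(f,g)$ and the Cauchy-Schwarz inequality:
\begin{align*}
&(1+hc_t(x))\,\EE f(z+\Delta(x))-(1+h\tilde c_t(y))\,\EE g(z'+\tilde\Delta(y))\\
&\qquad\le(1+hc_t(x))\,\EE\,\omega\big(z-z'+\Delta(x)-\tilde\Delta(y)\big)
+h\,|c_t(x)-\tilde c_t(y)|\\
&\qquad\le(1+\Lambda h)(1+20\Lambda^2h/\tau)\,w+4\Lambda hw/\sqrt\tau
\;\le\;(1+45\Lambda^2h/\tau)\,w .
\end{align*}
Taking the maximum over $x$ and $y$ proves \eqref{preserve} with $\kappa=45\Lambda^2$.

\medskip\noindent
\emph{Step 3: iteration.} The measures $\chi_R\mu_t$ and $\chi_R\tilde\mu_t$ are nonnegative, so
\eqref{consist}, \eqref{shake} and \eqref{preserve} give
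\[
D(t+h)\le(1+\kappa h/\tau)\,D(t)+2h\big(C'e_R+o(1)\big).
\]
For a given $t\in(0,\tau]$, apply this $n$ times from time $0$ with $h=t/n$, and let
$n\to\infty$. Since $D(0)\le\Lambda\eta$, we obtain $D(t)\le e^\kappa(\Lambda\eta+2C'e_R)$. Insert
this in \eqref{ends} and let $R\to\infty$. The result is
$\|\mu_t-\tilde\mu_t\|\le(e^\kappa+2)\Lambda\eta$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniq}]
Both paths are continuous, so their masses are bounded on $[0,T]$. The component $\xi^i$ is driven
by the triple $\theta^i_t=(\sigma^i_{\xi_t},b^i_{\xi_t},r_i-q^i_{\xi_t})$, and $\tilde\xi^i$ by
the analogous triple $\tilde\theta^i_t$. By \eqref{growth}, \eqref{lip} and the Lipschitz property
of $r_i$, these triples are continuous, and there is $\Lambda\ge1$ such that the growth and mass
bounds of Lemma \ref{stab} hold on $[0,T]$, together with
\[
|\theta^i_t(x)-\tilde\theta^i_t(y)|\le\Lambda\big(|x-y|+\|\xi_t-\tilde\xi_t\|\big).
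\]
Divide $[0,T]$ into intervals of equal length $\tau\le1$, with $MC_\Lambda\sqrt\tau<1$. Suppose
the solutions agree at the start of one of them, and let $\delta$ be the supremum of
$\|\xi_t-\tilde\xi_t\|$ over it. If $\delta>0$, Lemma \ref{stab} applied to each component gives
$\delta\le MC_\Lambda\sqrt\tau\,\delta<\delta$. Hence $\delta=0$, and we conclude by induction.
\end{proof}

\section{A counterexample for H\"older birth rates}\label{sec:counter}

This section is not needed for the proof of Theorem \ref{main}. It shows that the conclusions of
part b) fail under $(\mathbf H)$ alone. The example is a Dirac mass that follows an ordinary
differential equation without uniqueness. This is a familiar device for conservative equations
\citep[see e.g.][]{MRS}. Here the drift is Lipschitz, and uniqueness is lost through the growth of
the mass.

\begin{prop}\label{counter}
Let $\alpha\in(0,1)$, $d=M=1$ and $T=\frac12$. There are coefficients satisfying $(\mathbf H)$,
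with an $\alpha$-H\"older birth rate, for which:
\begin{itemize}
\item[a)] two distinct weak solutions start from $\delta_0$;
\item[b)] for some deterministic initial states $\nu^K_0\to\delta_0$ of uniformly bounded mass,
the processes $\nu^K$ do not converge in law.
\end{itemize}
\end{prop}

\begin{proof}
Let $p=2/(1-\alpha)>2$. Take $\sigma=0$, $G^{11}=H^{11}=1$, $C^{11}=0$ and
\[
b(x,v)=\log(v\vee1),\qquad r(x)=p(p-1)\,(|x|\wedge1)^\alpha .
\]

a) By the chain rule, a path $e^{y(t)}\delta_{x(t)}$ with $y\ge0$ is a weak solution as soon as
$x'=y$ and $y'=r(x)$. Since $p\alpha=p-2$, this system is solved on $[0,1]$ both by $(0,0)$ and by
$(t^p,pt^{p-1})$. We obtain the constant solution $\delta_0$ and the solution
$\xi_t=e^{pt^{p-1}}\delta_{t^p}$.

b) Start with $K$ individuals at the origin. As $b(0,1)=r(0)=0$, we have $\nu^K_t=\delta_0$ for
all $t$.

Next, fix $s\in(0,\frac12]$ and start with $\lceil Ke^{ps^{p-1}}\rceil$ individuals at the point
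$s^p$. Since $\sigma=0$ and $b\ge0$, all individuals stay in $[s^p,\infty)$. So the process is
unchanged if $r$ is replaced by the Lipschitz rate $r(\cdot\vee s^p)$. The path
$(\xi_{s+t})_{t\le T}$ is a weak solution for that rate too, and by Theorem \ref{main} b) the
process converges to it. As $s\to0$, this path tends uniformly to $\xi$. Hence, if $s=s_K\to0$
slowly enough, the processes converge to $\xi$ and their initial states converge to $\delta_0$.

Use the first initial state for even $K$ and the second for odd $K$. The two subsequences have
different limits.
\end{proof}

\section{Concluding remarks}

The proof of Theorem \ref{main} uses the individual-based model only through the bracket
\eqref{bracket}, and the convolution structure only through \eqref{growth} and \eqref{lip}. It
therefore applies to any coefficients $\sigma^i_\nu$, $b^i_\nu$ and $q^i_\nu\ge0$ that satisfy
these two bounds. Being based on compactness, it gives no rate of convergence. Its constants
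depend on the Lipschitz norms of the kernels, so it does not address the limit in which the
interactions become local.

\end{document}
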